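\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Dense random graphs, clique percolation, and acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In clique percolation, two $k$-cliques of the random graph $G(n,p)$ are adjacent if they share $k-1$ vertices. Der\'enyi, Palla and Vicsek predicted that a component containing a positive proportion of all $k$-cliques appears when $(k-1)np^{k-1}$ passes $1$. Bollob\'as and Riordan proved this for every fixed $k$.

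We solve the problem for constant $p$, where the critical cliques have logarithmic size and this criterion is no longer correct. A giant component appears when $nk(1-p)p^{k-1}$ passes the smallest zero of $\sum_{j\ge0}(-z)^jp^{\binom j2}/j!$. We prove that it is unique and determine its asymptotic order. For $G(n,1/2)$ the zero is the constant $1.488\ldots$ from the enumeration of acyclic digraphs, and the critical clique size is $\log_2n+\log_2\log_2n-0.573\ldots$. The proof combines generating functions, a local limit which is not a tree, and a second moment argument for long chains of cliques.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Since the work of Erd\H{o}s and R\'enyi \cite{ER}, the emergence of a giant component has been studied for many notions of connectedness. A particularly natural one was proposed by Der\'enyi, Palla and Vicsek \cite{DPV}. Given $G=G(n,p)$, let $\Gamma=\Gamma_k(n,p)$ be the graph whose vertices are the $k$-cliques of $G$, two cliques being adjacent if they share $k-1$ vertices. Its expected order is
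\[
N=\binom nkp^{\binom k2}.
\]
Let $L_i$ be the order of the $i$-th largest component of $\Gamma$. The \emph{clique percolation problem} asks when $L_1$ is of order $N$. For fixed $k$, the answer was derived heuristically in \cite{DPV,PDV} and proved by Bollob\'as and Riordan. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

\begin{thm}[\cite{BR}]\label{thm:BR}
Fix $k\ge2$, and suppose that $(k-1)np^{k-1}\to\lambda\in(0,\infty)$. Then $L_2/N\to0$ in probability, and $L_1/N$ converges in probability to a constant, which is positive if and only if $\lambda>1$.
\end{thm}

In this theorem $p$ is a negative power of $n$. The graph $\Gamma$ is also a basic object when $p$ is constant: it is the solution space of the $k$-clique problem, with two solutions joined if they differ by the exchange of one vertex. The largest clique of $G(n,1/2)$ has about $2\log_2n$ vertices, the greedy algorithm stops near $\log_2n$ \cite{GM}, and Jerrum \cite{Jerrum} found bottlenecks for local search beyond $(1+\eps)\log_2n$. This leads to two questions.
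\begin{itemize}
\item[(a)] For constant $p$, up to which clique size does $\Gamma$ have a giant component? Does the criterion of Theorem~\ref{thm:BR} still apply?
\item[(b)] Is the giant component unique, and how large is it?
\end{itemize}

Two difficulties distinguish this range from that of Theorem~\ref{thm:BR}. Locally, two exchanges available at the same clique can be performed together with probability about $p$, so $\Gamma$ is not approximated by a Galton--Watson process. Globally, $\Gamma$ has $n^{\Theta(\log n)}$ vertices but is determined by only $\binom n2$ random bits.

\subsection{Main result}

Fix $p\in(0,1)$ and define
\[
\mu_n=nk(1-p)p^{k-1},\qquad f(z)=\sum_{j\ge0}\frac{(-z)^j}{j!}\,p^{\binom j2}.
\]
Thus $\mu_n$ is asymptotically the expected number of vertices with exactly one non-neighbour in a given $k$-set. Up to the sign of $z$, the entire function $f$ is the \emph{deformed exponential}. We use the known fact that it has infinitely many zeros, all of them real and positive (see \cite{MFB,WZ}). Let $\rho=\rho(p)$ be the smallest zero.

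For $0<\mu<\infty$, let $\theta(\mu)$ be the survival probability of the \emph{limit process} defined in Section~\ref{sec:limit}, which depends only on $\mu$ and $p$. Set $\theta(0)=0$ and $\theta(\infty)=1$.

\begin{thm}\label{thm:main}
Fix $p\in(0,1)$, and let $k=k(n)\to\infty$ be such that $N\to\infty$ and $\mu_n\to\mu\in[0,\infty]$. Then
\[
L_1/N\to\theta(\mu)\qquad\text{and}\qquad L_2/N\to0
\]
in probability. Moreover, $\theta(\mu)=0$ if $\mu\le\rho$, and $\theta(\mu)\ge f(\rho^2/\mu)>0$ if $\mu>\rho$.
\end{thm}

The transition therefore takes place at $(k-1)np^{k-1}\sim\rho/(1-p)$. We shall see that $\rho\ge1$, so the criterion of Theorem~\ref{thm:BR} fails for every constant $p$. For $p=1/2$ we have $\rho=1.488\ldots$ \cite{Robinson,Stanley} and $\mu_n=nk2^{-k}$. Passing to subsequences along which $\mu_n$ converges, we obtain the following.

\begin{coro}
Let $p=1/2$, let $k\to\infty$ and $N\to\infty$, and put $k^*=\log_2n+\log_2\log_2n-\log_2\rho$.
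\begin{itemize}
\item[(1)] If $k\ge k^*$, then whp $L_1=o(N)$.
\item[(2)] If $k\le k^*-\eps$ for a fixed $\eps>0$, then whp $L_1\ge(f(2^{-\eps}\rho)-o(1))N$ and $L_2=o(N)$.
\end{itemize}
\end{coro}

\subsection{Related work}

The closest earlier work is \cite{BR}, which also treats cliques sharing any prescribed number of vertices. The model has been studied further in the physics literature \cite{LDW}. Related giant component theorems are known for random hypergraphs \cite{CKK} and for multi-parameter random simplicial complexes \cite{DK}. These results concern cliques, hyperedges or simplices of bounded size. We are not aware of an earlier determination of the threshold in the dense case.

For independent sets in random graphs of large constant average degree $d$, Coja-Oghlan and Efthymiou \cite{CE} showed that the solution space is connected under moves of bounded size below $(1-\eps_d)n\log d/d$, and that it shatters above $(1+\eps_d)n\log d/d$, where $\eps_d\to0$. In our setting, this degree of precision corresponds to $k\sim\log_{1/p}n$.

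Our enumeration rests on the count of acyclic digraphs due to Robinson \cite{Robinson} and Stanley \cite{Stanley}; see \cite{RRW} for general $p$. The limit process is a random event structure in the sense of \cite{NPW}. Reducing a giant component theorem to a local limit and a two-point estimate is a standard strategy (see \cite{vdH}). The way in which we explain the variance of a global count by local counts is in the spirit of small subgraph conditioning \cite{RW}.

\section{Proof of Theorem~\ref{thm:main}}

We first state three lemmas. Here and in Sections~\ref{sec:swaps}--\ref{sec:aux} we assume that $\mu_n\to\mu\in(0,\infty)$, so that
\begin{equation}\label{eq:scale}
k=\Theta(\log n),\qquad np^k=\Theta(1/k).
\end{equation}
Implicit constants may depend on $p$, $\mu$ and any parameter declared fixed, and inequalities are asserted for large $n$.

Let $x$ and $y$ be disjoint $k$-subsets of $[n]$. We write $\PR_x$ for the law of $G$ given that $x$ is a clique, and $\PR_{xy}$ for its law given that both are cliques. Let $\cK(x)$ be the component of $x$ in $\Gamma$. Let $\theta_K$ be the probability that the limit process has more than $K$ configurations, so that $\theta_K\downarrow\theta=\theta(\mu)$ as $K\to\infty$.

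The first two lemmas, proved in Section~\ref{sec:upper}, describe the local structure of $\Gamma$.

\begin{lem}\label{lem:local}
For fixed $K$ we have $\PR_x(|\cK(x)|>K)\to\theta_K$ and $\PR_{xy}(|\cK(x)|>K,\ |\cK(y)|>K)\to\theta_K^2$.
\end{lem}

\begin{lem}\label{lem:survival}
If $\mu\le\rho$, then $\theta=0$. If $\mu>\rho$, then $\theta\ge f(\rho^2/\mu)$.
\end{lem}

The third lemma shows that locally large components are joined to one another. It is the main part of the argument, and is proved in Sections~\ref{sec:lower} and~\ref{sec:aux}.

\begin{lem}\label{lem:connect}
If $\mu>\rho$, then $\PR_{xy}(y\in\cK(x))\ge\theta^2-o(1)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu=0$, a given clique has a neighbour in $\Gamma$ with probability at most $nkp^{k-1}=o(1)$, and Markov's inequality gives the result. Otherwise $p^{-k}=O(nk)$, so the expected number of ordered pairs of intersecting $k$-cliques is at most
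\begin{equation}\label{eq:overlap}
N^2\sum_{j=1}^k(k^2/n)^jp^{-\binom j2}\le N^2\sum_{j\ge1}\bigl(k^2p^{-k/2}/n\bigr)^j=o(N^2).
\end{equation}

Let $0<\mu<\infty$, and let $B$ count the cliques in components of order more than $K$. By Lemma~\ref{lem:local}, \eqref{eq:overlap} and Chebyshev's inequality, $B/N\to\theta_K$ in probability. Let $Q$ count the ordered pairs of such cliques which lie in different components. A component containing two disjoint cliques has order more than $k>K$, so the three lemmas give
\[
\EX Q\le(\theta_K^2-\theta^2+o(1))N^2.
\]
If $L_1>K$, then $Q\ge B(B-L_1)\ge(B-L_1)^2$; otherwise $B=0$. Hence $|B-L_1|\le\sqrt Q+K$ and $L_2\le\sqrt Q+K$. The result follows on letting $K\to\infty$.

Finally, let $\mu=\infty$. Fix $\mu'>\rho$ and apply Lemma~\ref{lem:connect} to an induced subgraph on $\lfloor n\mu'/\mu_n\rfloor$ vertices containing $x\cup y$. This gives $\PR_{xy}(y\in\cK(x))\ge f(\rho^2/\mu')^2-o(1)$. As $\mu'$ is arbitrary and $f(0)=1$, the probability tends to $1$. The preceding argument now applies with $B$ counting all $k$-cliques.
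\end{proof}

\section{Swaps and the limit process}\label{sec:swaps}

\subsection{Admissible sets}

Let $X$ be a $k$-set, not necessarily a clique. If $v\notin X$ has exactly one non-neighbour $u$ in $X$, we call the replacement of $u$ by $v$ a \emph{swap}. A swap turns a clique into an adjacent clique, and in that case its inverse is also a swap.

A set $S$ disjoint from $X$ is \emph{admissible for $X$} if its vertices can be brought in by consecutive swaps, each of which removes a vertex of $X$. Equivalently, $S$ is a clique and there is an injection $u\colon S\to X$ such that
\begin{itemize}
\item each $v\in S$ is non-adjacent to $u(v)$ and adjacent to all of $X\setminus u(S)$;
\item the digraph on $S$ with an arc $v\to v'$ whenever $v'\ne v$ is non-adjacent to $u(v)$ is acyclic.
\end{itemize}
The valid orders of the swaps are the topological orders of this digraph. Let $A(S)$ be the set of vertices of $X$ with a non-neighbour in $S$. Then $u(S)=A(S)$, and $u$ is unique, since a second such bijection would produce a directed cycle. We call $X_S=(X\setminus A(S))\cup S$ the \emph{result} of $S$. Let $Z_t=Z_t(X)$ be the number of admissible $t$-sets.

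Admissibility depends only on the pairs in $X\cup S$ which meet $S$. Consequently, if several groups of vertices are brought in one after another, and no vertex brought in has occurred before, then the corresponding events concern disjoint sets of pairs. We will often use this to multiply expectations.

Define $a_t$, $m_t$ and $g$ by
\[
\sum_{t\ge0}a_tz^t=\frac1{f(z)},\qquad m_t=a_t\mu_n^t,\qquad g=\frac{\mu_n}{\rho},
\]
and write $\bar m_t=a_t\mu^t$ and $\bar g=\mu/\rho$ for the limiting values.

\begin{lem}\label{lem:first}
Let $S$ be a $t$-set disjoint from $X$, and let $U$ be a $t$-subset of $X$. The probability that $S$ is admissible with $A(S)=U$ is
\[
\pi_t=(t!)^2(1-p)^tp^{t(k-1)}a_t.
\]
Moreover, $0<a_t\le1$, and $a_t=c\rho^{-t}(1+O(\xi^t))$ for constants $c>0$ and $0<\xi<1$.
\end{lem}

\begin{proof}
Let $\alpha_t$ be the probability that a random digraph on $t$ vertices, with each arc present independently with probability $1-p$, is acyclic. Summing over the bijections $u$, we obtain
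\[
\pi_t=t!\,(1-p)^tp^{t(k-t)+\binom t2}\alpha_t.
\]
A non-empty acyclic digraph has a source, so inclusion--exclusion gives
\[
\sum_{j=0}^t(-1)^j\binom tjp^{j(t-1)}\alpha_{t-j}=0\qquad(t\ge1).
\]
After division by $t!\,p^{\binom t2}$, this says that $\alpha_t/(t!\,p^{\binom t2})$ is the coefficient $a_t$ of $1/f$. The formula for $\pi_t$ follows. Clearly $a_t>0$, and a union bound over topological orders gives $a_t\le1$.

Finally, $f'(z)=-f(pz)$ and $f(p\rho)>0$. Thus $\rho$ is a simple zero of $f$, and it is the only zero of smallest modulus. This gives the asymptotics of $a_t$.
\end{proof}

In particular $\rho\ge1$, and $m_t=\Theta(g^t)$ uniformly in $t$. Furthermore,
\begin{equation}\label{eq:mean}
\EX Z_t\le\binom kt\binom nt\pi_t\le m_t.
\end{equation}
For $t\le k^{1/10}$ we have $\EX Z_t=(1+o(1))m_t$ uniformly. This remains true if we forbid $k^{O(1)}$ given vertices to enter and $O(k^{1/10})$ given vertices to leave.

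\begin{lem}\label{lem:second}
Let $\mu>\rho$. Uniformly for $0\le r\le t\le k^{1/10}$,
\[
\EX(Z_rZ_t)=(1+o(1))\sum_{i=0}^rm_im_{r-i}m_{t-i}.
\]
Moreover, the expected number of pairs of admissible sets $I\subseteq S$ with $|I|=r$ and $|S|=t$ is $(1+o(1))m_rm_{t-r}$.
\end{lem}

\begin{proof}
If $S$ is admissible and $I\subseteq S$, call $j=|A(I)|-|I|$ the \emph{defect} of $I$. It is the number of vertices of $S\setminus I$ which send an arc into $I$. The defect is zero exactly when $I$ is admissible. In that case $S\setminus I$ is admissible for $X_I$, avoids $X$, and removes no vertex of $I$. Conversely, every such extension of an admissible set is admissible. This proves the second assertion.

Now consider admissible sets $S,S'$ of sizes $r,t$, and put $I=S\cap S'$. If $I$ has defect zero, the two extensions of $I$ are disjoint and concern disjoint sets of pairs. These terms give the stated sum, which is $\Theta(g^{r+t})$.

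Suppose that $I$ has defect $j\ge1$. In a topological order of $S$, the $j$ vertices outside $I$ which send arcs into $I$ cut the other vertices into $j+1$ intervals. Within each interval we may move the members of $I$ to the front. Thus $S$ is brought in as $3j+2$ consecutive admissible groups, possibly empty, of which $j$ are single vertices. These groups determine $I$. By \eqref{eq:mean}, the expected number of pairs $(S,I)$ of defect $j$ is therefore at most $(c_1t)^{2j+2}g^r$ for a constant $c_1$.

Fix such a pair and condition on $G[X\cup S]$. Let $u'$ be the injection belonging to $S'$. There are at most $t^j$ choices for $u'(I)\subseteq A(I)$. The set $S'\setminus I$ is admissible for the $k$-set $(X\setminus u'(I))\cup I$. It must remove all $j$ vertices of $A(I)\setminus u'(I)$, because $A(I)\subseteq u'(S')$. By symmetry, the expected number of such sets outside $X\cup S$ is at most $(t/k)^jm_{t-|I|}$. The total contribution of positive defects is hence
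\[
O(g^{r+t})\sum_{j\ge1}(c_1t)^{2j+2}(t^2/k)^j=O(t^6/k)\,g^{r+t}=o(g^{r+t}).\qedhere
\]
\end{proof}

\subsection{The limit process}\label{sec:limit}

The limit process creates objects called \emph{moves} in rounds $1,2,\ldots$. Each move $e$ has a \emph{past} $P(e)$, which is a finite set of earlier moves. Each pair of moves is either \emph{compatible} or not.

A \emph{configuration} is a finite set of pairwise compatible moves which contains the past of each of its members. Let $\cC_t$ be the set of configurations of size $t$, so $\cC_0=\{\emptyset\}$. A member of a configuration $C$ is \emph{maximal} if it lies in the past of no other member. Let $d(C)$ be the number of maximal members.

In round $t+1$, independently for each $C\in\cC_t$, we create a Poisson number of moves with past $C$, the mean being
\[
\mu(1-p)^{d(C)}.
\]
Each new move is compatible with all members of its past. Every other pair of moves containing a new move is declared compatible with probability $p$, independently.

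A move created in round $t$ has a past of size $t-1$. Hence $\cC_t$ is finite and is determined after round $t$. Deleting a maximal member of a configuration leaves a configuration, so $\cC_t=\emptyset$ implies $\cC_{t+1}=\emptyset$. The process \emph{survives} if $\cC_t\ne\emptyset$ for every $t$, and $\theta(\mu)$ is the probability of this event.

\section{Upper bound on $L_1$: Proofs of Lemmas~\ref{lem:local} and~\ref{lem:survival}}\label{sec:upper}

We couple the limit process with a search in $G$.

\begin{lem}\label{lem:coupling}
Fix $t$. Under $\PR_x$, the graph $G$ can be coupled with the limit process so that whp the ball of radius $t$ around $x$ in $\Gamma$ has $\sum_{r\le t}|\cC_r|$ elements, and $Z_r(x)=|\cC_r|$ for all $r\le t$. Under $\PR_{xy}$, the same holds for $x$ and $y$ simultaneously, with two independent copies of the process.
\end{lem}

\begin{proof}
Moves will be vertices outside $x$, and compatibility will mean adjacency. After $r$ rounds we have a set $M$ of moves, their pasts, and an injection $u\colon M\to x$. In round $r+1$, a vertex $v\notin x\cup M$ becomes a move with past $C\in\cC_r$ if
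\begin{itemize}
\item $v$ is adjacent to all of $C$;
\item $v$ has exactly one non-neighbour in $x\setminus u(M)$, which we call $u(v)$;
\item the non-neighbours of $v$ in $u(M)$ form a set $u(D_v)$, where $D_v\subseteq C$ contains all maximal members of $C$.
\end{itemize}
About the other vertices we reveal only that they fail these tests. We abandon the search if two new moves receive the same value of $u$.

For bounded $|M|$, the test for $v$ and $C$ has unconditional success probability
\[
(k-|M|)(1-p)p^{k-1}(1-p)^{d(C)}=(1+o(1))\mu(1-p)^{d(C)}/n.
\]
The tests applied to one vertex, in the same round or in different rounds, are mutually exclusive. Indeed, two successful tests would have the same $u(v)$ and the same $D_v$, and $D_v$ determines $C$ by taking pasts. Earlier failures therefore change the success probability only by a factor $1+O(1/n)$.

Given the history, different vertices are tested independently. Given a success, $u(v)$ is uniform in $x\setminus u(M)$, and the adjacencies of $v$ to moves outside $C$ are independent with probability $p$. By induction and Poisson approximation, whp the search is not abandoned and its first $t$ rounds agree with those of the limit process.

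Each configuration $C$ is admissible for $x$, so it gives a clique $x_C$ at distance $|C|$ from $x$. We show that the ball contains no other cliques. Let $M$ be the set of moves after $t$ rounds. By \eqref{eq:scale}, whp no vertex outside $x\cup M$ is adjacent to all of $x\setminus u(M)$. Assume this, let $|C|<t$, and suppose that $v\notin x_C$ has at most one non-neighbour in $x_C$. There are three cases.
\begin{itemize}
\item[(1)] If $v\notin x\cup M$, this non-neighbour lies in $x\setminus u(M)$. The other non-neighbours of $v$ in $x$ form a set $u(D)$ with $D\subseteq C$. Then $v$ would have passed the test for the smallest configuration containing $D$, a contradiction.
\item[(2)] If $v\in M\setminus C$, the non-neighbour is $u(v)$. Hence $D_v\subseteq C$, and $v$ is compatible with all of $C$. The neighbouring clique is $x_{C\cup\{v\}}$, and $C\cup\{v\}$ is a configuration.
\item[(3)] If $v=u(e)$ with $e\in C$, the non-neighbour is $e$. Hence $e\notin D_{e'}$ for all $e'\in C$, which forces $e$ to be maximal in $C$. The neighbouring clique is $x_{C\setminus\{e\}}$.
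\end{itemize}
Thus the ball is $\{x_C:|C|\le t\}$. In particular, the admissible $r$-sets are exactly the members of $\cC_r$.

For two roots, first search from $x$ in $G-y$, and then search from $y$ in $G-(x\cup M)$. The searches examine disjoint sets of pairs. Only $O(k)$ vertices are omitted from either search, and their pairs with its root are unexamined. Whp none of them is adjacent to all but a bounded number of vertices of that root, so the same description of the balls holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We have $|\cK(x)|>K$ if and only if the ball of radius $K$ around $x$ has more than $K$ elements. Similarly, there are more than $K$ configurations if and only if $\sum_{r\le K}|\cC_r|>K$. Now apply Lemma~\ref{lem:coupling}.
\end{proof}

For $\mu>\rho$, put
\[
W_t=\frac{|\cC_t|}{\bar m_t},\qquad \beta=\sum_{i\ge0}\bar m_i\bar g^{-2i}=\frac1{f(\rho^2/\mu)}.
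\]
Along with Lemma~\ref{lem:survival}, we prove the following analogue of the Kesten--Stigum theorem:
\begin{equation}\label{eq:KS}
W_t\text{ converges almost surely to a limit }W,\quad\text{and}\quad\PR(W>0)=\theta.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:survival} and of \eqref{eq:KS}]
We begin with a regeneration property. Let $e$ be created in round $t$, and put $\bar e=P(e)\cup\{e\}$. Recursively, call a move a \emph{descendant} of $e$ if its past is $\bar e\cup D$ for a possibly empty set $D$ of descendants of $e$. We have $d(\bar e)=1$, and for $D\ne\emptyset$ the maximal members of $\bar e\cup D$ are those of $D$. Hence the descendants of $e$ form a copy of the limit process, except that the Poisson mean in its first round is $\mu(1-p)$. This copy is independent of the first $t$ rounds, and its law has the same null sets as that of the original process.

Let $\cE$ be either of the events
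\[
\{\liminf\nolimits_t\bar g^{-t}|\cC_t|>0\},\qquad\{\liminf\nolimits_t|\cC_t|\ge K\}.
\]
We claim that if $\PR(\cE)>0$, then $\cE$ holds almost surely on survival. Indeed, $\cE$ holds whenever it holds for the descendants of some move. After any round in which a move is created, the conditional probability of $\cE$ is therefore at least a positive constant. On survival there are infinitely many such rounds, and L\'evy's zero--one law proves the claim.

Let $\mu\le\rho$, and suppose that $\theta>0$. With positive probability, the first round creates $K$ moves whose independent descendant processes all survive. These processes give distinct configurations. Since $K$ is arbitrary, the claim shows that $|\cC_t|\to\infty$ almost surely on survival. However, Lemma~\ref{lem:coupling} and \eqref{eq:mean} give $\EX|\cC_t|\le\bar m_t=O(1)$, contradicting Fatou's lemma.

Now let $\mu>\rho$. For fixed $t$, the second moment of $Z_t$ is bounded, so Lemma~\ref{lem:coupling} gives $\EX W_t=1$. Put $\bar m_{-1}=0$. By Lemmas~\ref{lem:first}, \ref{lem:second} and~\ref{lem:coupling} and Fatou's lemma,
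\[
\EX(W_{t+1}-W_t)^2\le\sum_{i=0}^{t+1}\bar m_i\Bigl(\frac{\bar m_{t+1-i}}{\bar m_{t+1}}-\frac{\bar m_{t-i}}{\bar m_t}\Bigr)^2=O\Bigl(\sum_{i=0}^{t+1}\bar g^{-i}\xi^{2(t-i)}\Bigr).
\]
This decays exponentially, so $W_t$ converges almost surely and in $L^2$. The limit satisfies $\EX W=1$ and
\[
\EX W^2\le\lim_{t\to\infty}\sum_{i\le t}\bar m_i(\bar m_{t-i}/\bar m_t)^2=\beta.
\]
Thus $\PR(W>0)\ge1/\beta$ by the Cauchy--Schwarz inequality, and the claim gives $\PR(W>0)=\theta$.
\end{proof}

\section{Lower bound on $L_1$: Proof of Lemma~\ref{lem:connect}}\label{sec:lower}

From now on $\mu>\rho$, so $g$ exceeds a constant greater than $1$. We count connections from $x$ to $y$. A count of individual paths would be inflated by the many valid orders of the same swaps, so we group the swaps into blocks and disregard their order within each block. Set
\[
b=\lfloor k^{1/10}\rfloor,\qquad \ell=k^3,\qquad s_0=\lceil b^{1/3}\rceil,\qquad \eta=\frac{1-p}2,\qquad m=\binom kb\binom nb\pi_b.
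\]
Note that $m=(1+o(1))m_b=\Theta(g^b)$.

A \emph{chain} is a sequence $(X_0,\ldots,X_\ell)$ of $k$-sets such that each \emph{block} $X_i\setminus X_{i-1}$ has size $b$ and is disjoint from $X_0\cup\dots\cup X_{i-1}$. The chain is \emph{open} if, for each $i$, this block is admissible for $X_{i-1}$ with result $X_i$. This has probability $\pi_b^\ell$. If the chain is open and $X_0$ is a clique, then all the $X_i$ are cliques in one component of $\Gamma$, and the reversed sequence is also an open chain.

The expected number of open chains starting at $x$ is $(1+o(1))m^\ell$. The proportion of chains whose last set meets $x$ is at most $k(1-b/k)^\ell=o(1)$. By symmetry, and since an open chain starting at a clique ends at a clique,
\begin{equation}\label{eq:chains}
\EX_{xy}(\text{number of open chains from $x$ to $y$})=(1+o(1))\,m^\ell/N.
\end{equation}

For a chain, write $V=X_0\cup\dots\cup X_\ell$ and $H=G[V]$, so $|V|\le k^4$. Call the chain \emph{regular} if
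\begin{itemize}
\item[(R1)] $H$ has at most $\exp(b^{0.7})$ cliques with between $k-s_0$ and $k$ vertices;
\item[(R2)] every vertex of $V\setminus(X_0\cup X_1)$ has more than $\eta b$ non-neighbours in $X_0$, and every vertex of $V\setminus(X_{\ell-1}\cup X_\ell)$ has more than $\eta b$ non-neighbours in $X_\ell$.
\end{itemize}
The next two lemmas will be proved in Section~\ref{sec:aux}.

\begin{lem}\label{lem:regular}
Given that $X_0$ is a clique and that a chain $(X_0,\ldots,X_\ell)$ is open, the chain is regular with probability $1-e^{-\Omega(b)}$.
\end{lem}

For a chain from $x$ to $y$, define
\[
\Phi=\frac1m\EX\bigl(Z_b(x)\mid G[X_0\cup X_1]\bigr),\qquad
\Phi'=\frac1m\EX\bigl(Z_b(y)\mid G[X_{\ell-1}\cup X_\ell]\bigr).
\]
The second lemma says that a regular open chain increases the expected number of other open chains only through its two end blocks.

\begin{lem}\label{lem:conditional}
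Fix a chain from $x$ to $y$. Condition on any value of $H$ for which $x$ is a clique and the chain is open and regular. Then the expected number of open chains from $x$ to $y$ is at most
\[
\bigl(\Phi\Phi'+o(1)(1+\Phi)(1+\Phi')\bigr)\,m^\ell/N,
\]
uniformly in the chain and in $H$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $R$ be $N/m^\ell$ times the number of regular open chains from $x$ to $y$. Fix $t$ and put $T=Z_t(x)Z_t(y)/m_t^2$. We show that $R$ is close to $T$ in $L^2(\PR_{xy})$ when $t$ is large.

\emph{The second moment of $R$.} Given that a chain from $x$ to $y$ is open, the graphs $G[X_0\cup X_1]$ and $G[X_{\ell-1}\cup X_\ell]$ are independent. They have the same law up to reversal. By symmetry and Lemma~\ref{lem:second}, the conditional mean of each of $\Phi$ and $\Phi'$ is
\[
\frac{\EX Z_b^2}{m\,\EX Z_b}=(1+o(1))\sum_{i\le b}m_i\Bigl(\frac{m_{b-i}}{m_b}\Bigr)^2\longrightarrow\beta.
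\]
Lemma~\ref{lem:conditional} and \eqref{eq:chains} now give
\begin{equation}\label{eq:RR}
\EX_{xy}R^2\le\beta^2+o(1).
\end{equation}

\emph{The second moment of $T$.} Expand $T^2$ as a sum over two admissible sets for $x$ and two for $y$. If all four avoid $x\cup y$, and the first two are disjoint from the last two, then the events for $x$ and for $y$ are independent.

The remaining terms contribute $k^{O(1)}/n$. Indeed, each vertex of an admissible $t$-set has at most $t$ non-neighbours in the corresponding root, a condition of probability $k^{O(1)}/n$. These conditions concern disjoint sets of pairs, apart from a bounded number of pairs between $x$ and $y$. In the remaining terms there are more such conditions than vertices to be chosen outside $x\cup y$. Hence
\begin{equation}\label{eq:TT}
\EX_{xy}T^2\le\Bigl(\sum_{i\le t}\bar m_i(\bar m_{t-i}/\bar m_t)^2\Bigr)^2+o(1).
\end{equation}

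\emph{The mixed moment.} For an open chain, let $\nu_i$ count the $i$-subsets of $X_1\setminus X_0$ which are admissible for $x$. Put $\Psi=\sum_{i\le t}\nu_im_{t-i}/m_t$, and define $\Psi'$ in the same way for the reversed chain. Extending these subsets at the two ends by disjoint sets of vertices outside $V$, we obtain
\[
\EX(T\mid H)\ge(1-o(1))\Psi\Psi'.
\]
Given that the chain is open, $\Psi$ and $\Psi'$ are independent. By the second assertion of Lemma~\ref{lem:second}, the conditional mean of $\nu_i$ is $(1+o(1))m_im_{b-i}/m_b$, which tends to $\bar m_i\bar g^{-i}$. Since $\Psi\Psi'\le k^{O(1)}$, Lemma~\ref{lem:regular} allows us to discard irregular chains. Thus
\begin{equation}\label{eq:RT}
\EX_{xy}(RT)\ge\Bigl(\sum_{i\le t}\bar m_i\bar g^{-i}\,\bar m_{t-i}/\bar m_t\Bigr)^2-o(1).
\end{equation}

By dominated convergence, the sums in \eqref{eq:TT} and \eqref{eq:RT} both tend to $\beta$ as $t\to\infty$. Together with \eqref{eq:RR}, this gives
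\[
\limsup_{n\to\infty}\EX_{xy}(R-T)^2\le\eps_t,\qquad\text{where }\eps_t\to0.
\]
For $\delta>0$, Lemma~\ref{lem:coupling} and Markov's inequality yield
\[
\liminf_{n\to\infty}\PR_{xy}(R>0)\ge\PR(W_t>\delta)^2-\eps_t/\delta^4.
\]
Let $t\to\infty$ and then $\delta\to0$. By \eqref{eq:KS}, the left-hand side is at least $\theta^2$. Since $R>0$ implies $y\in\cK(x)$, the lemma follows.
\end{proof}

\section{Chains: Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:regular}}

The conditioning concerns only pairs contained in some $X_{i-1}\cup X_i$. For $v\in V\setminus(X_0\cup X_1)$, the number of non-neighbours of $v$ in $X_0\setminus X_1$ is therefore binomial with parameters $b$ and $1-p$. The same applies at the other end. Chernoff's bound shows that (R2) fails with probability at most $2|V|e^{-\Omega(b)}=e^{-\Omega(b)}$.

For (R1), perform the swaps of each block in their lexicographically first valid order. This gives cliques $Y_0,\ldots,Y_{b\ell}$. Put $r=\lceil b^{2/3}\rceil$. Call a time $\tau\ge1$ \emph{bad} if some $r$ vertices removed by time $\tau$ are all adjacent to some $r$ vertices added after time $\tau$.

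Fix $\tau$. The block containing the $\tau$-th swap has $(b!)^2$ possible ordered sequences of swaps, each of which is valid with probability $(1-p)^bp^{b(k-1)}$. Fix one such sequence, and consider the pairs between vertices removed by time $\tau$ and vertices added later. Neither the validity of this sequence nor the events for the other blocks involve these pairs. Dividing by $\pi_b$, we find that the conditional probability that $\tau$ is bad is at most
\[
a_b^{-1}|V|^{2r}p^{r^2}=\exp\bigl(-\Omega(b^{4/3})\bigr).
\]
We may therefore assume that no time is bad.

Let $F$ be a clique of $H$ with $k-s_0\le|F|\le k$. Let $\tau$ be the first time by which $r$ vertices of $F$ have been removed, or $\tau=b\ell$ if there is no such time. Fewer than $r$ vertices of $F$ are added after $\tau$. Hence $|F\setminus Y_\tau|\le2r$ and $|Y_\tau\setminus F|\le2r+s_0$. The number of possibilities for $F$ is at most
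\[
b\ell\,(|V|+1)^{4r+s_0}\le\exp(b^{0.7}),
\]
as required.\qed

\subsection{Proof of Lemma~\ref{lem:conditional}}

Throughout this subsection we condition on $H$. Call the vertices in $V$ \emph{inner} and all others \emph{outer}. Pairs containing an outer vertex are still edges independently with probability $p$.

A \emph{state} is a $k$-set whose inner vertices form a clique. A swap turns a state into a state. Write $s(X)=|X\setminus V|$. Call a state $X$ \emph{far} if $s(X)\ge b/2$, and \emph{near} otherwise.

A \emph{step} is a pair $(X,X')$ of states with $|X'\setminus X|=b$. It \emph{occurs} if $X'\setminus X$ is admissible for $X$ with result $X'$, and its \emph{weight} $w(X,X')$ is the probability of this event. A step is \emph{free} if it adds only outer vertices. A free step has weight $\pi_b$ and ends in a far state. In particular, the free steps from any state have total weight at most $m$.

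We first bound the weights of the other steps. Put $\Lambda=\exp(b^{3/4})$.

\begin{lem}\label{lem:steps}
The following bounds hold uniformly.
\begin{itemize}
\item[(a)] The steps from any state have total weight at most $\Lambda m$.
\item[(b)] The steps from any state to near states have total weight at most $\Lambda g^{b/2}$.
\item[(c)] The non-free steps from any far state have total weight at most $k^{-6}m$.
\item[(d)] The steps from $x$ have total weight at most $(\Phi+o(1))m$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a constant $c_2\ge1$ with $m_t\le c_2g^t$ for all $t$, and put
\[
\zeta=c_2bk|V|p^{s_0-1}=k^{-\omega(1)}.
\]
Let $Y$ be a state and $0\le i\le t\le b$. Consider the admissible $t$-sets for $Y$ with exactly $i$ inner vertices, which have a valid order in which every inner vertex is swapped into a state with at least $s_0$ outer vertices. Their expected number is at most
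\begin{equation}\label{eq:high}
c_2\zeta^ig^{t-i}.
\end{equation}
To see this, choose the positions of the inner vertices in at most $b^i$ ways. Each inner swap has at most $k|V|$ choices and requires at least $s_0-1$ previously unexamined edges to outer vertices. The $i+1$ intervening groups of outer vertices are counted by \eqref{eq:mean}. The same argument shows the following refinement: if at least one inner vertex must enter a state with at least $\sigma\ge s_0$ outer vertices, then \eqref{eq:high} may be multiplied by $bp^{\sigma-s_0}$.

Next, fix a state $X$. The expected number of states $Y$ with $s(Y)<s_0$ which are results of admissible sets for $X$ is at most
\begin{equation}\label{eq:few}
\exp(b^{0.7})\,(k+np^{k-s_0})^{s_0}\le\exp(2b^{0.7}).
\end{equation}
Indeed, (R1) bounds the number of choices for $Y\cap V$. Each outer vertex of $Y$ either belongs to $X$, or must be adjacent to all of $Y\cap V$. The last inequality follows from \eqref{eq:scale}.

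For each occurring step from $X$, choose a valid order, with intermediate states $X=Y_0,\ldots,Y_b=X'$. Call the step \emph{low} if $s(Y_\tau)<s_0$ for some $\tau$, and then let $\tau$ be the last such index. Steps which are not low are counted by \eqref{eq:high} with $t=b$.

In a low step with $\tau<b$, the swap following $Y_\tau$ increases $s$ and so adds an outer vertex. Hence \eqref{eq:high} applies to the part of the step after $Y_\tau$. This part uses vertices outside $X\cup Y_\tau$, so it is independent of the event counted in \eqref{eq:few}. The expected number of low steps with a given $\tau$, and with $i$ inner vertices added after $\tau$, is therefore at most
\begin{equation}\label{eq:low}
c_2\exp(2b^{0.7})\,\zeta^ig^{b-\tau-i}.
\end{equation}

Summing \eqref{eq:high} and \eqref{eq:low} proves (a). In both bounds, the exponent of $g$ counts outer vertices which belong to $X'$. If $X'$ is near, this exponent is less than $b/2$, which proves (b).

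For (c), the non-free steps which are not low contribute $O(\zeta g^b)$. In a low step from a far state, $s$ falls from at least $b/2$ to below $s_0$. At least $b/5$ of the swaps must then bring an inner vertex into a state with $s\ge b/4$. We count such steps as ordered sequences of swaps. At any position the expected number of available swaps is at most $\mu_n+|V|\le k^5$, and at each of the special positions it is at most $k^5p^{b/4-1}$. The total is at most
\[
2^bk^{5b}p^{(b/4-1)b/5}=e^{-\Omega(b^2)},
\]
and (c) follows.

For (d), first consider the steps from $x$ whose added inner vertices all lie in $X_1$. Their probabilities depend on $H$ only through $G[X_0\cup X_1]$, so their total weight is at most $\Phi m$.

Any other step adds a vertex $v\in V\setminus(X_0\cup X_1)$, and it is low because $s(x)=0$. A vertex added in position $j$ has at most $j$ non-neighbours in $x$, so by (R2) the position of $v$ exceeds $\eta b$. By \eqref{eq:low}, the steps with $\tau+i\ge\eta b/2$ contribute at most $\Lambda g^{b-\eta b/2}=o(m)$. In the remaining steps, $v$ is added after $\tau$, to a state with at least $\eta b/2$ outer vertices. By the refinement of \eqref{eq:high}, they contribute at most $\Lambda m\cdot bp^{\eta b/2-s_0}=o(m)$.
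\end{proof}

We now pass from steps to \emph{walks}, that is, sequences of consecutive steps. The weight of a walk is the product of the weights of its steps. If the walk is a chain, its weight is the probability that it is open. It thus suffices to bound weights of walks, without requiring that the added vertices be new.

Call a state \emph{detached} if it is disjoint from $V$. We will cut each chain at its first detached state.

\medskip\noindent\emph{Walks up to the first detached state.}
Put $h(X)=1$ for far states and $h(X)=2\Lambda$ for near states. Let $m'=(1+k^{-5})m$. Since $\Lambda^2g^{b/2}=e^{-\Omega(b)}m$, Lemma~\ref{lem:steps} gives
\begin{equation}\label{eq:potential}
\sum_{X'}w(X,X')h(X')\le m'h(X)\quad\text{for all }X,\qquad
\sum_{X'}w(x,X')h(X')\le(\Phi+o(1))m.
\end{equation}
The second inequality also holds with $y$ and $\Phi'$ in place of $x$ and $\Phi$. We have $h\ge1$ and $(m'/m)^\ell=1+o(1)$. Hence, uniformly for $1\le j\le\ell$, the walks of length $j$ from $y$ have total weight at most
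\begin{equation}\label{eq:fromy}
(1+o(1))(\Phi'+o(1))\,m^j.
\end{equation}

Consider the walks of length $j$ from $x$ with no detached state before time $j$. Let $q_j$ be the sum of their weights, each multiplied by $h$ of the final state. Let $\phi_j$ be the total weight of those which end in a detached state. By \eqref{eq:potential}, we have $q_1\le(\Phi+o(1))m$ and $q_{j+1}\le m'(q_j-\phi_j)$. Telescoping gives
\begin{equation}\label{eq:fromx}
\sum_{j=1}^{\ell}\phi_jm^{-j}\le(1+o(1))(\Phi+o(1)).
\end{equation}

\medskip\noindent\emph{Walks with no detached state.}
Put $h^*(X)=|X\cap V|$ for far states and $h^*(X)=2k\Lambda$ for near states. We claim that every state $X$ which is not detached satisfies
\[
\sum_{X'}w(X,X')h^*(X')\le\Bigl(1-\frac b{2k}\Bigr)m\,h^*(X).
\]
For near $X$, the sum is at most $k\Lambda m+2k\Lambda^2g^{b/2}$, which is enough. For far $X$, all choices of the $b$ removed vertices have the same total weight among free steps. The free steps therefore contribute at most $(1-b/k)m\,h^*(X)$. The others contribute at most $k^{-5}m+2k\Lambda^2g^{b/2}$. As $h^*(X)\ge1$, the claim follows.

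Consequently, the walks of length $\ell$ from $x$ with no detached state have total weight at most
\begin{equation}\label{eq:never}
2k\Lambda\,e^{-bk^2/2}m^\ell=o(m^\ell/N),
\end{equation}
because $N\le n^k=e^{O(k^2)}$ and $b\to\infty$.

\medskip\noindent\emph{Joining the two ends.}
Consider a chain from $x$ to $y$ whose first detached state $z$ occurs at time $j$, where $1\le j<\ell$. Since $y$ is a clique of $H$, the reversed part from $y$ to $z$ is open if and only if $z$ is a clique and the part from $z$ to $y$ is open. The last two events are independent. The weight of the part from $z$ to $y$ is therefore $p^{-\binom k2}$ times the weight of its reversal.

Permutations of the outer vertices preserve weights. Thus the total weight of the walks of length $\ell-j$ from $y$ to $z$ is the same for all $\binom{n-|V|}k$ detached states $z$. Moreover,
\[
\binom{n-|V|}kp^{\binom k2}=(1+o(1))N.
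\]
By \eqref{eq:fromy}, the chains from $x$ to $y$ which contain a detached state have total weight at most
\[
(1+o(1))\sum_{j=1}^{\ell-1}\phi_j\,\frac{(\Phi'+o(1))\,m^{\ell-j}}{N}.
\]
Combining this with \eqref{eq:fromx} and \eqref{eq:never} proves Lemma~\ref{lem:conditional}.\qed

\section{Concluding remarks}

\subsection{Below the threshold}

For $\mu\le\rho$ we have proved that $L_1=o(N)$, but we have not determined the order of $L_1$. Some edges of $\Gamma$ are not swaps, namely those joining two subsets of a $(k+1)$-clique. A given $k$-clique is incident with such an edge with probability $O(1/k)$, so these edges do not appear in the local limit. However, they come in groups of $k$, and so contribute a constant to the mean degree. It would be interesting to know whether they create components of order $N^{1-o(1)}$ for some $\mu<\rho$, which would give a second phase transition.

\subsection{Other ranges}

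Our estimates use that $p$ is constant. At $p=0$ we have $f(z)=1-z$, and the limit process becomes a Poisson Galton--Watson process. The criterion $\mu>\rho$ then agrees formally with Theorem~\ref{thm:BR}. We expect it to remain valid when $k\to\infty$ and $p\to0$, but have not proved this. The range $p\to1$, which corresponds to independent sets in sparser random graphs, also remains open.

\appendix
\section{Glossary}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Term} & \textbf{Informal description} & \textbf{Section}\\
\hline
Swap & Replacing the only non-neighbour of a new vertex & 3.1\\
Admissible set & Set that can be brought in by consecutive swaps & 3.1\\
Configuration & Counterpart of an admissible set in the limit process & 3.2\\
Open chain & Sequence of $\ell$ admissible blocks of $b$ new vertices & 5\\
State & $k$-set whose inner vertices form a clique & 6.2\\
\hline
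$N$ & Expected number of $k$-cliques & 1.1\\
$\mu_n$ & Asymptotic mean number of swaps from a $k$-set & 1.2\\
$\rho$ & Smallest zero of $f$ & 1.2\\
$Z_t$, $m_t$ & Number of admissible $t$-sets, and its asymptotic mean & 3.1\\
$g$ & Growth rate $\mu_n/\rho$ of $m_t$ & 3.1\\
$\theta$ & Survival probability of the limit process & 3.2\\
\hline
\end{tabular}
\end{center}

\end{document}
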